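\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title[Conservation for potentials of arbitrary sign]{The generalized conservation property for potentials of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Khasminskii's criterion for the generalized conservation property on weighted manifolds from nonnegative to arbitrary smooth potentials $V$, without any smallness condition on the negative part. Conservation is equivalent to the maximum principle for bounded subsolutions, and to uniqueness of bounded solutions for all potentials between $V$ and $V_+$. Uniqueness for $V$ alone suffices in the extended Kato class. For semigroups that are merely bounded on $L^\infty$, it suffices in dimension one and in no higher dimension.
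\end{abstract}

\maketitle

\section{Introduction}

Brownian motion on a weighted Riemannian manifold $M$ may leave every compact set in finite time. If this has probability zero, $M$ is called stochastically complete. For the minimal heat semigroup the condition reads $e^{t\Delta}1=1$. A classical theorem of Khasminskii \cite{Kha} identifies this conservation law with a uniqueness property: it holds if and only if bounded solutions of the heat equation are determined by their initial values. We refer to \cite{Gri} for the geometric theory built on this criterion.

A potential $V\geq0$ absorbs heat, and the balance for the semigroup $(T_t)$ of $\Delta-V$ has to account for the absorbed amount. The result is the \emph{generalized conservation property}
\begin{equation}\label{eq:intro}
T_t1+\int_0^tT_sV\,ds=1,\qquad t>0,
\end{equation}
which Keller and Lenz \cite{KL} introduced on graphs. Masamune and Schmidt \cite[Theorems~3.3 and~3.4]{MS} proved Khasminskii's criterion for it on manifolds. For smooth $V\geq0$, they show that \eqref{eq:intro} is equivalent to the vanishing of bounded solutions, or of nonnegative bounded subsolutions, of the heat equation with zero initial value, and likewise for the resolvent equation. Further characterizations on graphs with nonnegative killing term were obtained recently in \cite{BHSW,SW}. The related Liouville property for nonnegative measure potentials is treated in \cite{GH,ST}.

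Where $V$ is negative, heat is created and the semigroup is no longer Markovian. The characterizations known to us in this case are perturbative. Wu \cite{Wu} studied the dual problem of $L^1$-uniqueness on Euclidean domains under a Kato condition on $V_-$. Pinsky \cite{Pin} characterized the Liouville property for certain classes of signed potentials on $\R^d$, and Takeda \cite{Tak} proved maximum principles for Green-tight negative parts of Kato class. Closest to the present text is a remark at the end of \cite[Section~5]{MS}. It outlines an extension to negative parts that lie both in the extended Kato class of \cite{SV} and in some $L^q$, and it points out that otherwise the integral in \eqref{eq:intro} may be undefined.

Our goal is to remove the restrictions on $V_-$. The integrals of $T_sV_+$ and of $T_sV_-$ can indeed both diverge. We therefore form the balance on relatively compact open sets $\Omega$, using the Dirichlet semigroups $T_t^\Omega$. Suppose only that $T_t1(x)$ is finite for one $t>0$ and one $x\in M$. Theorem~\ref{thm:main} shows that the following three properties are equivalent:
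\begin{itemize}
\item along a suitable exhaustion $(\Omega_n)$ of $M$, and for all times before $T_t1$ blows up,
\[
T_t1+\lim_{n\to\infty}\int_0^tT_s^{\Omega_n}V\,ds=1;
\]
\item bounded subsolutions of the heat equation obey the maximum principle;
\item bounded solutions are unique for every smooth potential $W$ with $V\leq W\leq V_+$.
\end{itemize}
The operator $-\Delta+V$ need not even be bounded from below. For $V\geq0$ the only admissible $W$ is $V$, and we recover the criterion of \cite{MS}. Theorem~\ref{thm:elliptic} is the version for the resolvent. In Theorem~\ref{thm:moving} we also drop the finiteness of $T_t1$, so that no assumption on the smooth function $V$ remains. There the sets $\Omega$ and the potentials $W$ are allowed to vary with time. For the sets this cannot be avoided.

One would like to use uniqueness for the single potential $V$, at least when $(T_t)$ acts boundedly on $L^\infty(M)$. We prove that this is possible in dimension one. It is also possible in the whole extended Kato class, where \eqref{eq:intro} turns out to converge absolutely without any $L^q$-assumption. In general, however, it is false. Starting from any stochastically incomplete manifold of dimension at least two, Theorem~\ref{thm:counter} produces an operator with $V\leq0$ whose semigroup is bounded on $L^\infty(M)$ and whose bounded solutions are unique, although the left side of \eqref{eq:intro} converges absolutely and differs from $1$.

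All proofs are analytic. The semilinear equations in the proofs of Theorems~\ref{thm:elliptic} and~\ref{thm:moving} are variants of the penalization method for obstacle problems and optimal stopping \cite{BL}. Obstacle problems were used to construct Khasminskii functions in \cite{MV}. In the parabolic case penalization yields sets that move with time. The main new step, which gives fixed sets, is the construction of a time-independent potential that is determined by its own solution at the final time.

\section{Preliminaries}

We follow the notation of \cite{MS} and refer to \cite{Gri} for analysis on weighted manifolds. All functions are real-valued, and $f_\pm=\max\{\pm f,0\}$.

\subsection{Schr\"odinger operators and local semigroups}

Let $(M,g,\mu)$ be a smooth, connected, noncompact weighted manifold without boundary, with weighted Laplacian $\Delta$. We fix a smooth density $\rho>0$ and a smooth potential $V\colon M\to\R$. For any potential $W$ we write
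\[
\hat W=W/\rho,\qquad \cL_W=\rho^{-1}\Delta-\hat W.
\]
Time is written as a lower index. For $0<\tau<\infty$ we let
\[
\cC_\tau=C([0,\tau]\times M)\cap C^\infty((0,\tau]\times M).
\]

By $\cO$ we denote the family of relatively compact open sets with smooth boundary. They may be disconnected or empty. An \emph{exhaustion} is a sequence in $\cO$ with $\overline{\Omega_n}\subseteq\Omega_{n+1}$ and $\bigcup_n\Omega_n=M$.

For $\Omega\in\cO$ and $W\in C(\overline\Omega)$, let $T_t^{\Omega,W}$ be the semigroup of the Dirichlet realization of $\cL_W$ on $L^2(\Omega,\rho\mu)$. We apply it to functions on $M$ by restriction and extend the result by zero. It has a nonnegative kernel, which is continuous on $(0,\infty)\times\overline\Omega\times\overline\Omega$ and vanishes on the boundary. The kernel increases with $\Omega$ and decreases with $W$. We set
\[
A_t^{\Omega,W}=\int_0^tT_s^{\Omega,W}ds,\qquad G_\alpha^{\Omega,W}=\int_0^\infty e^{-\alpha s}T_s^{\Omega,W}ds,
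\]
where the second integral may diverge. The superscript $W$ is omitted when $W=V$.

\subsection{The minimal semigroup}

For measurable $f\geq0$ we define
\[
T_tf=\sup_{\Omega\in\cO}T_t^\Omega f,\qquad A_tf=\int_0^tT_sf\,ds,\qquad G_\alpha f=\int_0^\infty e^{-\alpha s}T_sf\,ds,
\]
with values in $[0,\infty]$. These operators are extended by linearity where they are finite. The supremum is a monotone limit along any exhaustion, so $T_tT_s=T_{t+s}$. For $V\geq0$ these are the operators of \cite{MS}. We put
\[
t_*=\sup\big(\{0\}\cup\{t>0\mid T_t1\not\equiv\infty\}\big).
\]
By the local parabolic Harnack inequality, $T_t1$ is a finite smooth solution of $(\partial_t-\cL_V)u=0$ on $(0,t_*)\times M$. By Dini's theorem, $T_t^{\Omega_n}1\to T_t1$ locally uniformly for $0<t<t_*$ and any exhaustion.

We call $(T_t)$ \emph{bounded on $L^\infty$} if $\sup_{0<t\leq1}\|T_t1\|_\infty<\infty$. In that case $\|T_t1\|_\infty\leq Ce^{\omega t}$ for some $C,\omega\geq0$ and all $t>0$. The condition $t_*>0$ is much weaker. For example, it holds for $V=-|x|^2$ and $\rho=1$ on $\R^d$, by comparison with the solution $(\cos2t)^{-d/2}\exp(\frac12|x|^2\tan2t)$.

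\section{Conservation for signed potentials -- definition and characterizations}

For $t>0$ we define
\[
H_t=\sup_{\Omega\in\cO}\Big(T_t^\Omega1+\int_0^tT_s^\Omega\hat V\,ds\Big).
\]
The empty set gives $H_t\geq0$, and Lemma~\ref{lem:h} below gives $H_t\leq1$. If $V\geq0$, the expression in brackets increases with $\Omega$, and $H_t=T_t1+A_t\hat V$ is the function studied in \cite{MS}.

\begin{definition}
Let $t_*>0$. We call $\cL_V$ \emph{conservative in the generalized sense} if $H_t=1$ for all $0<t<t_*$.
\end{definition}

The following theorem is our main result. It is proved in Section~\ref{sec:proofs}, together with the next two.

\begin{theorem}\label{thm:main}
Let $V$ be a smooth potential with $t_*>0$. The following assertions are equivalent.
\begin{enumerate}[(i)]
\item $\cL_V$ is conservative in the generalized sense.
\item $H_t(x)=1$ for some $t>0$ and some $x\in M$.
\item There is an exhaustion $(\Omega_n)$ such that for all $0<t<t_*$, locally uniformly on $M$,
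\[
T_t1+\lim_{n\to\infty}\int_0^tT_s^{\Omega_n}\hat V\,ds=1.
\]
\item For one/any $\tau>0$, every $u\in\cC_\tau$ that is bounded from above and satisfies $(\partial_t-\cL_V)u\leq0$ and $u_0\leq0$ is nonpositive.
\item For one/any $\tau>0$, every nonnegative bounded $u\in\cC_\tau$ with $(\partial_t-\cL_V)u\leq0$ and $u_0=0$ vanishes.
\item For one/any $\tau>0$ and all $W\in C^\infty(M)$ with $V\leq W\leq V_+$, every bounded $u\in\cC_\tau$ with $(\partial_t-\cL_W)u=0$ and $u_0=0$ vanishes.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:elliptic}
Let $\alpha>0$ and suppose that $G_\alpha1\not\equiv\infty$. Then $t_*=\infty$, the function
\[
N_\alpha=\sup_{\Omega\in\cO}\big(\alpha G_\alpha^\Omega1+G_\alpha^\Omega\hat V\big)
\]
is well defined, and the following assertions are equivalent.
\begin{enumerate}[(i)]
\item $\cL_V$ is conservative in the generalized sense.
\item $N_\alpha(x)=1$ for one/any $x\in M$.
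\item Every nonnegative bounded $f\in C^\infty(M)$ with $(\alpha-\cL_V)f\leq0$ vanishes.
\item For all $W\in C^\infty(M)$ with $V\leq W\leq V_+$, every bounded $f\in C^\infty(M)$ with $(\alpha-\cL_W)f=0$ vanishes.
\end{enumerate}
\end{theorem}

\begin{remark}
For $V\geq0$ both hypotheses are automatic and $W=V$, so we obtain the criterion of \cite{MS}. We use finite time intervals because solutions can grow in time when $V_-\neq0$. The equivalence of (i) and (ii) in Theorem~\ref{thm:main} extends the dichotomy in \cite[Theorem~3.1(d)]{MS}. The exhaustion in (iii) cannot be chosen arbitrarily, see Example~\ref{ex:exhaustion}.
\end{remark}

If $t_*=0$, the first term of the conservation law is infinite, and Theorem~\ref{thm:main} fails by Example~\ref{ex:tacklind}. The criterion survives if the set $\Omega$ may be changed finitely many times. Let $S_t^\Omega f=T_t^\Omega f+A_t^\Omega\hat V$. In the manner of Nisio's semigroup from stochastic control \cite{Nis}, we define
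\[
\overline H_t=\sup\big\{S_{s_k}^{\Omega_k}\cdots S_{s_1}^{\Omega_1}1\ \big|\ k\geq1,\ \Omega_j\in\cO,\ s_j>0,\ s_1+\dots+s_k=t\big\}.
\]
For $V\geq0$ the semigroup law shows $\overline H_t=H_t$.

\begin{theorem}\label{thm:moving}
For every smooth potential $V$ the following assertions are equivalent.
\begin{enumerate}[(i)]
\item $\overline H_t=1$ for all $t>0$.
\item Assertion (iv) of Theorem~\ref{thm:main} holds for all $\tau$.
\item Assertion (v) of Theorem~\ref{thm:main} holds for all $\tau$.
\item Assertion (vi) of Theorem~\ref{thm:main} holds for all $\tau$, with $W$ ranging over all functions in $C^\infty([0,\tau]\times M)$ that satisfy $V\leq W\leq V_+$.
\end{enumerate}
\end{theorem}

We say that $\cL_V$ has the \emph{uniqueness property} if, for all $\tau>0$, every bounded $u\in\cC_\tau$ with $(\partial_t-\cL_V)u=0$ and $u_0=0$ vanishes. The next theorem, proved in Subsection~\ref{sub:counter}, shows that this property cannot replace (vi) in Theorem~\ref{thm:main}.

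\begin{theorem}\label{thm:counter}
Let $(M,g,\mu)$ be stochastically incomplete with $\dim M\geq2$. There are smooth functions $\rho\geq1$ and $V\leq0$ with the following properties.
\begin{enumerate}[(a)]
\item $(T_t)$ is bounded on $L^\infty$.
\item $A_t|\hat V|$ is finite everywhere, for all $t>0$.
\item For $\alpha\geq1$, every bounded solution of $(\alpha-\cL_V)f=0$ vanishes. Moreover, $\cL_V$ has the uniqueness property.
\item $\cL_V$ is not conservative in the generalized sense.
\end{enumerate}
\end{theorem}

\begin{remark}
The operator $\rho^{-1}\Delta$ is the weighted Laplacian of $(M,\rho g,\rho\mu)$. Hence there are also such examples with density $1$, and they are geodesically complete if $g$ is.
\end{remark}

\section{Maximum principles}

We need the parabolic maximum principle in a form that tolerates a discontinuity along $\{0\}\times\partial\Omega$. In this section $\Omega\in\cO$ and $W\in C^\infty(M)$.

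\begin{lemma}[Parabolic maximum principle]\label{lem:comparison}
Let $z\in C^{1,2}((0,\tau]\times\Omega)$ be bounded from above with $(\partial_t-\cL_W)z\leq0$ on $\{z>0\}$. If $\limsup z\leq0$ at every point of $(\{0\}\times\Omega)\cup((0,\tau]\times\partial\Omega)$, then $z\leq0$.
\end{lemma}

\begin{proof}
For $\eps>0$ the function $(z_\eps)_+$ extends continuously by zero to $\partial\Omega$. The classical weak maximum principle gives $z_t\leq T_{t-\eps}^{\Omega,W}(z_\eps)_+$ for $\eps<t\leq\tau$. As $\eps\to0$, the right side tends to zero by dominated convergence.
\end{proof}

The defect in the heat balance on $\Omega$ is
\begin{equation}\label{eq:h}
h_t^{\Omega,W}=1-T_t^{\Omega,W}1-A_t^{\Omega,W}\hat W.
\end{equation}
It equals $1$ outside $\Omega$, and $1-H_t=\inf_\Omega h_t^\Omega$.

\begin{lemma}\label{lem:h}
\begin{enumerate}[(a)]
\item The function $h=h^{\Omega,W}$ solves $(\partial_t-\cL_W)h=0$ in $(0,\infty)\times\Omega$, with initial value $0$ and boundary value $1$. It is nonnegative and nondecreasing in $t$, and
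\begin{equation}\label{eq:cocycle}
h_{t+s}=h_t+T_t^{\Omega,W}h_s,\qquad s,t>0.
\end{equation}
\item Let $u\in\cC_\tau$ satisfy $u\leq1$, and $(\partial_t-\cL_V)u\leq0$ on $\{u>0\}$. Then
\[
(u_{s+t})_+\leq h_t^\Omega+T_t^\Omega(u_s)_+\quad\text{on }M,\qquad 0\leq s<s+t\leq\tau.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a): The equation follows from $\cL_W1=-\hat W$ and $\cL_WA_t^{\Omega,W}\hat W=T_t^{\Omega,W}\hat W-\hat W$. The initial and boundary values can be read off from \eqref{eq:h}, and $h$ is bounded on finite time intervals. Lemma~\ref{lem:comparison} gives $h\geq0$. It also gives \eqref{eq:cocycle}, since both sides are solutions with the same initial and boundary values. Monotonicity follows from \eqref{eq:cocycle}.

(b): Outside $\Omega$ the right side is $1$. In $\Omega$ it is a nonnegative solution with initial value $(u_s)_+$ and boundary value $1$, so Lemma~\ref{lem:comparison} applies to its difference with $u_{s+t}$.
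\end{proof}

\begin{lemma}[Elliptic maximum principle]\label{lem:elliptic}
Let $\alpha>0$ and $G_\alpha1\not\equiv\infty$. Then $t_*=\infty$, the operator $G_\alpha^\Omega$ is the Dirichlet resolvent, and $G_\alpha1$ is a finite smooth solution of $(\alpha-\cL_V)f=1$. If $f\in C^2(\Omega)\cap C(\overline\Omega)$ satisfies $(\alpha-\cL_V)f\leq0$ and $f|_{\partial\Omega}\leq0$, then $f\leq0$.
\end{lemma}

\begin{proof}
Let $G_\alpha1(x_0)<\infty$. Then $T_t1(x_0)<\infty$ for almost all $t$, so $t_*=\infty$. Choose a connected $D\in\cO$ containing $\Omega$ and $x_0$. Let $\lambda$ be the lowest Dirichlet eigenvalue of $-\cL_V$ on $D$, with eigenfunction $0<\varphi\leq1$. From $T_t1\geq e^{-\lambda t}\varphi$ we get $\alpha+\lambda>0$. Thus $G_\alpha^D$ and $G_\alpha^\Omega$ are resolvents.

For $D'\supseteq D$ the function $G_\alpha^{D'}1-G_\alpha^D1$ is a nonnegative solution of $(\alpha-\cL_V)f=0$ in $D$. Harnack's convergence theorem gives the assertion on $G_\alpha1$. Finally, for $f$ as in the last claim, Lemma~\ref{lem:comparison} gives $f\leq e^{-\alpha t}T_t^\Omega f_+$ for all $t>0$. The right side is integrable over $t\in(0,\infty)$, so $f\leq0$.
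\end{proof}

\section{Proof of the characterizations}\label{sec:proofs}

Fix a smooth $\chi\colon\R\to[0,1]$ with $\chi=0$ on $(-\infty,2]$ and $\chi=1$ on $[3,\infty)$. For $c>0$ the smooth function $b_c=-V\chi(-3\hat V/c)$ satisfies
\[
0\leq b_c\leq V_-,\qquad V+b_c\geq-c\rho.
\]
In particular, every potential of the form $V+b_c\chi(f)$ lies between $V$ and $V_+$.

The functions $h^\Omega$ need not stay bounded as $\Omega$ grows. We restore a bound by adding absorption at the points where the solution is large at the final time.

\begin{lemma}\label{lem:fixed}
Let $D\in\cO$ be nonempty and let $\tau>0$. There is $W\in C^\infty(M)$ such that $v=h^{D,W}$ satisfies
\[
W=V+b_1\chi(v_\tau)\qquad\text{and}\qquad 0\leq v_t\leq3e^\tau\quad\text{for }0<t\leq\tau.
\]
\end{lemma}

\begin{proof}
For $f\in C(\overline D)$ let $W_f=V+b_1\chi(f)$, and define $v^f=h^{D,W_f}$ by \eqref{eq:h}. Write $P_t=T_t^{D,0}$ and $m=\max_{\overline D}|\hat V|$. Then $P_t$ is a contraction on $L^\infty(D)$ and $|\hat W_f|\leq m$. Duhamel's formula gives
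\begin{equation}\label{eq:volterra}
v_t^f=1-P_t1-\int_0^tP_{t-s}\big(\hat W_fv_s^f\big)\,ds.
\end{equation}
By Gronwall's inequality, $\|v_t^f\|_\infty\leq e^{mt}$, and $f\mapsto v_\tau^f$ is a Lipschitz map of $C(\overline D)$ into itself.

Its range is relatively compact. Indeed, for $t=\tau$ the part of the integral over $[\tau-\eps,\tau]$ has norm at most $\eps me^{m\tau}$. The remaining part lies in the image of a fixed bounded set under $P_\eps$. The operator $P_\eps\colon L^\infty(D)\to C(\overline D)$ is compact because its kernel is continuous. Hence the range is totally bounded.

Schauder's fixed point theorem yields $f$ with $f=v_\tau^f$. Put $v=v^f$ and $W=W_f$. By Lemma~\ref{lem:regularity}, $W$ is smooth in $D$. Since $f=1$ on $\partial D$, we have $W=V$ near $\partial D$. Setting $W=V$ outside $D$ therefore gives a smooth function with $W=V+b_1\chi(v_\tau)$ on $M$.

By Lemma~\ref{lem:h}, $v$ is nonnegative and nondecreasing in time. So $v_t\leq3$ for $t\leq\tau$ outside the open set $U=\{v_\tau>3\}$, whose closure lies in $D$. In $U$ we have $\hat W\geq-1$, so $3e^t$ is a supersolution there. The function $v$ is continuous on $[0,\tau]\times\overline U$, and the weak maximum principle gives $v_t\leq3e^t$ in $U$.
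\end{proof}

Fix an exhaustion $(D_n)$ and $\tau>0$, and let $v^n$ and $W_n$ be given by Lemma~\ref{lem:fixed} for $D=D_n$. By Lemma~\ref{lem:regularity} we may pass to a subsequence along which $v^n$ converges in $C^\infty([0,\tau]\times M)$. We call the limit $v$ a \emph{limit solution on $[0,\tau]$}. It is bounded and nonnegative, and
\begin{equation}\label{eq:limit}
v_0=0,\qquad(\partial_t-\cL_W)v=0\quad\text{with }W=V+b_1\chi(v_\tau),\qquad(\partial_t-\cL_V)v\leq0.
\end{equation}

\begin{lemma}\label{lem:sets}
Suppose that a limit solution on $[0,\tau]$ vanishes. Then there are $\Omega_n\in\cO$, containing any given compact set for large $n$, such that for all $0<t\leq\tau$ with $t<t_*$,
\[
h_t^{\Omega_n}\to0\quad\text{locally uniformly},\qquad h_t^{\Omega_n}\leq6e^\tau(1+T_t1).
\]
\end{lemma}

\begin{proof}
By Sard's theorem, $v_\tau^n|_{D_n}$ has a regular value $c_n\in(1/2,1)$. Let $\Omega_n=\{v_\tau^n<c_n\}$. Then $\Omega_n\in\cO$ and $\overline{\Omega_n}\subseteq D_n$. Since $v_\tau^n\to0$ locally uniformly, these sets eventually contain any compact set.

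In $\Omega_n$ we have $W_n=V$. By monotonicity in time, $v_{\tau+s}^n\geq1/2$ on $\partial\Omega_n$ for all $s\geq0$. Lemma~\ref{lem:comparison} therefore gives $h_t^{\Omega_n}\leq2v_{\tau+t}^n$ in $\Omega_n$. Using \eqref{eq:cocycle}, $t\leq\tau$ and $W_n\geq V$, we obtain
\[
h_t^{\Omega_n}\leq2v_t^n+2T_t^{D_n,W_n}v_\tau^n\leq2v_\tau^n+2T_tv_\tau^n\quad\text{in }\Omega_n.
\]
This proves the upper bound, which is trivial outside $\Omega_n$. Moreover, for every $D\in\cO$,
\[
T_tv_\tau^n\leq T_t^Dv_\tau^n+3e^\tau\big(T_t1-T_t^D1\big).
\]
For fixed $D$ the first term tends to zero uniformly. As $t<t_*$, the second term is uniformly small on a given compact set if $D$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (iii) $\Rightarrow$ (i) $\Rightarrow$ (ii) are clear, and for fixed $\tau$ so is (iv) $\Rightarrow$ (v). We assume that (ii) holds, or that (v) or (vi) holds for one $\tau$. We derive (iv), (v) and (vi) for all $\tau$, and then (iii).

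\emph{Step 1: Some limit solution vanishes.} Under (v) or (vi) this follows from \eqref{eq:limit}. Now let $H_t(x)=1$ and suppose that a limit solution $v$ on $[0,\tau]$ is nontrivial. Let $s<\tau$ be maximal such that $v=0$ on $[0,s]\times M$. By the strong maximum principle, $v>0$ on $(s,\tau]\times M$. With $r=\min\{t,\tau-s\}$, Lemma~\ref{lem:h} gives
\[
0<v_{s+r}(x)\leq3e^\tau h_r^\Omega(x)\leq3e^\tau h_t^\Omega(x)\qquad\text{for all }\Omega\in\cO.
\]
This contradicts $H_t(x)=1$.

\emph{Step 2: Assertions (iv), (v) and (vi) hold for all $\tau$.} By Step~1 and Lemma~\ref{lem:sets}, there is $\delta>0$ with $H_t=1$ for $0<t\leq\delta$. Let $\tau$ be arbitrary. Let $u\in\cC_\tau$ be bounded from above, with $u_0\leq0$ and $(\partial_t-\cL_V)u\leq0$ on $\{u>0\}$. We may assume $u\leq1$. If $u_s\leq0$, then Lemma~\ref{lem:h}(b) gives $u_{s+t}\leq1-H_t=0$ for $0<t\leq\min\{\delta,\tau-s\}$. After finitely many steps we get $u\leq0$. This proves (iv) and (v).

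If $u$ is as in (vi), then $(\partial_t-\cL_V)u=(\hat V-\hat W)u$ is nonpositive on $\{u>0\}$. The argument thus applies to $u$, and likewise to $-u$.

\emph{Step 3: Assertion (iii) holds.} By Step~2 all limit solutions vanish, so Lemma~\ref{lem:sets} is available for every $t<t_*$. Choose $0<t_n<t_*$ increasing to $t_*$. Inductively we find $\Omega_n\in\cO$ containing $\overline{\Omega_{n-1}}\cup\overline{D_n}$ such that $h_{t_n}^{\Omega_n}\leq1/n$ on $D_n$. By monotonicity in time, $h_t^{\Omega_n}\to0$ locally uniformly for every $t<t_*$. Since $T_t^{\Omega_n}1\to T_t1$ locally uniformly, (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
By Lemma~\ref{lem:elliptic}, $t_*=\infty$ and the function
\[
k^\Omega=1-\alpha G_\alpha^\Omega1-G_\alpha^\Omega\hat V=\int_0^\infty\alpha e^{-\alpha t}h_t^\Omega\,dt\geq0
\]
is well defined. It is the unique solution of $(\alpha-\cL_V)k=0$ in $\Omega$ with boundary value $1$, and $1-N_\alpha=\inf_\Omega k^\Omega$.

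(ii) $\Rightarrow$ (i): Monotonicity in time gives $k^\Omega\geq e^{-\alpha t}h_t^\Omega$. So $N_\alpha(x)=1$ implies $H_t(x)=1$, and Theorem~\ref{thm:main} applies.

(i) $\Rightarrow$ (iii), (iv): Let $f\leq1$ be smooth with $(\alpha-\cL_V)f\leq0$ on $\{f>0\}$. Lemma~\ref{lem:h}(b), applied to $u_s=e^{\alpha(s-t)}f$ on $[0,t]$, gives $f\leq h_t^\Omega+e^{-\alpha t}T_t1$. Taking the infimum over $\Omega$, we get $f\leq e^{-\alpha t}T_t1$ for all $t>0$. The right side is integrable in $t$ at every point, so $f\leq0$. After scaling, this applies to $f$ as in (iii) and to $\pm f$ with $f$ as in (iv).

(iii) or (iv) $\Rightarrow$ (ii): Consider the problem
\[
(\alpha-\cL_V)f+\rho^{-1}b_\alpha\chi(f)f=0\ \text{ in }D_n,\qquad f=1\ \text{ on }\partial D_n.
\]
It has the subsolution $0$ and the supersolution $k^{D_n}$. By the method of sub- and supersolutions it has a smooth solution $f_n\geq0$. On $\{f_n>3\}$ we have $\Delta f_n=(\alpha\rho+V+b_\alpha)f_n\geq0$, so this set is empty.

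By interior elliptic estimates, a subsequence converges in $C^\infty(M)$ to a bounded $f\geq0$ with $(\alpha-\cL_W)f=0$, where $W=V+b_\alpha\chi(f)$. Each of (iii) and (iv) forces $f=0$. Choose a regular value $c_n\in(1/2,1)$ of $f_n$ and let $\Omega_n=\{f_n<c_n\}$. Then $k^{\Omega_n}=f_n/c_n$ in $\Omega_n$. Thus $k^{\Omega_n}\to0$ pointwise along the subsequence, and $N_\alpha=1$ on $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moving}]
The maps $R_t^\Omega f=h_t^\Omega+T_t^\Omega f=1-S_t^\Omega(1-f)$ preserve order, and
\[
1-\overline H_t=\inf R_{s_k}^{\Omega_k}\cdots R_{s_1}^{\Omega_1}0\geq0.
\]
If $u$ is as in Lemma~\ref{lem:h}(b) and $u_0\leq0$, iteration of that lemma gives $u_t\leq1-\overline H_t$. As in Step~2 above, (i) therefore implies (ii) and (iv). Clearly (ii) implies (iii).

Assume (iii) or (iv), and fix $\tau>0$. For $D=D_n$, with $P_t$ and $m$ as in \eqref{eq:volterra}, we solve
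\[
v_t=1-P_t1-\int_0^tP_{t-s}\big(\rho^{-1}(V+b_1\chi(v_s))v_s\big)\,ds,\qquad0<t\leq\tau.
\]
The nonlinearity is globally Lipschitz, so Picard iteration yields a solution $v=v^n$, and $|v_t|\leq e^{mt}$. It is continuous on $(0,\tau]\times M$ and equals $1$ outside $D$. By Lemma~\ref{lem:regularity} it is smooth in $D$. Choose $t_1\in(0,\tau)$ with $e^{mt_1}\leq2$. Then $v=h^D$ up to time $t_1$.

On $[t_1,\tau]\times\overline D$ the weak maximum principle gives $0\leq v_t\leq3e^t$, because $V+b_1\chi(v)\geq-\rho$ where $v>3$. By Lemma~\ref{lem:regularity}, a subsequence of $(v^n)$ converges to a bounded nonnegative solution with initial value zero, for a time-dependent potential between $V$ and $V_+$. By assumption this limit vanishes. It therefore suffices to prove $1-\overline H_\tau\leq2v_\tau^n$ for each $n$.

Fix $n$ and choose $t_1<t_2<\dots<t_k=\tau$ such that $|v_t-v_{t_j}|<1/4$ for $t\in[t_{j-1},t_j]$. For $j\geq2$ let $\Omega_j=\{v_{t_j}<c_j\}$, with a regular value $c_j\in(3/4,1)$. During $[t_{j-1},t_j]$ we have $v\geq1/2$ outside $\Omega_j$. In $\Omega_j$ we have $v<2$, and hence $(\partial_t-\cL_V)v=0$. Lemma~\ref{lem:comparison} gives
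\[
R_{t_j-t_{j-1}}^{\Omega_j}(2v_{t_{j-1}})\leq2v_{t_j}.
\]
Since $R_{t_1}^D0=v_{t_1}\leq2v_{t_1}$, composing these inequalities finishes the proof.
\end{proof}

\section{Applications and counterexamples}

We first determine when uniqueness for $V$ alone implies conservation, and treat the extended Kato class. We then prove Theorem~\ref{thm:counter} and give three examples on intervals.

\subsection{Uniqueness for a single potential}

\begin{theorem}\label{thm:single}
Suppose that $\|T_t1\|_\infty\leq Ce^{\omega t}$ for all $t>0$, with $\omega\geq0$.
\begin{enumerate}[(a)]
\item $\cL_V$ has the uniqueness property if and only if, for one/any $\alpha>\omega$, every bounded solution of $(\alpha-\cL_V)f=0$ vanishes.
\item $\cL_V$ is conservative in the generalized sense if and only if it has the uniqueness property and $\sup_n\|A_t^{\Omega_n}\hat V\|_\infty<\infty$ for some $t>0$ and some exhaustion $(\Omega_n)$.
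\item If $\dim M=1$, then $\cL_V$ is conservative in the generalized sense if and only if it has the uniqueness property.
\end{enumerate}
\end{theorem}

\begin{proof}
(a): This is the usual Laplace transform argument. For bounded continuous $f$, the function $T_tf$ solves the heat equation. It has initial value $f$, since Lemma~\ref{lem:comparison} gives $|T_t^Df-T_t^\Omega f|\leq Ce^\omega\|f\|_\infty h_t^\Omega$ in $\Omega$ whenever $\overline\Omega\subseteq D$ and $t\leq1$.

If $f$ is a bounded solution of $(\alpha-\cL_V)f=0$, the uniqueness property yields $e^{\alpha t}f=T_tf$ for all $t$. For $\alpha>\omega$ this forces $f=0$.

Conversely, suppose that bounded solutions vanish for one $\alpha>\omega$. Let $f$ be a bounded solution for some $\beta>\omega$. Then $\tilde f=f+(\beta-\alpha)G_\alpha f$ is one for $\alpha$, and the resolvent identity gives $f=\tilde f+(\alpha-\beta)G_\beta\tilde f=0$. Now let $u\in\cC_\tau$ be a bounded solution with $u_0=0$. Setting $u_t=T_{t-\tau}u_\tau$ for $t>\tau$ extends it to a solution with $\|u_t\|_\infty=O(e^{\omega t})$. For every $\beta>\omega$, its Laplace transform is a bounded solution of $(\beta-\cL_V)f=0$ and thus vanishes. Hence $u=0$.

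(b): Since $T_t1$ is bounded, the last condition means $\sup_n\|h_t^{\Omega_n}\|_\infty<\infty$. Both conditions are necessary by Theorem~\ref{thm:main} and Lemma~\ref{lem:sets}, where we pass to a subsequence to obtain an exhaustion. Conversely, if they hold, the functions $h^{\Omega_n}$ are uniformly bounded up to time $t$. By Lemma~\ref{lem:regularity}, a subsequence converges to a bounded solution in $\cC_t$ with initial value zero. This solution vanishes, so $H_t=1$ and Theorem~\ref{thm:main} applies.

(c): Identify $M$ with $\R$, let $\alpha>\omega$, and suppose that $\cL_V$ is not conservative in the generalized sense. By Theorem~\ref{thm:elliptic} there is a nontrivial bounded $f\geq0$ with $(\alpha-\cL_V)f\leq0$. We may assume $f(0)=1$. By (a), it suffices to find a nontrivial bounded solution of $(\alpha-\cL_V)\phi=0$. We use Lemma~\ref{lem:elliptic} repeatedly.

The solution with $\phi(0)=1$ and $\phi(n)=0$ has no other zero. On $[0,n]$ it is at most $G_\alpha1/G_\alpha1(0)$, and it increases there with $n$. Its limit $\phi_+$ is a nonnegative solution on $\R$ that is bounded on $[0,\infty)$. In the same way we obtain $\phi_-$, bounded on $(-\infty,0]$. Comparison gives $\phi_+\leq\phi_-$ on $[0,\infty)$, so $\phi_+'(0)\leq\phi_-'(0)$. In the case of equality, $\phi_+=\phi_-$ is bounded.

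Otherwise $f'(0)>\phi_+'(0)$ or $f'(0)<\phi_-'(0)$, and by symmetry we assume the former. For small $\eps>0$, the subsolution $z=f-(1-\eps)\phi_+-\eps\phi_-$ has $z(0)=0$ and $z'(0)>0$. By the maximum principle it has no zero in $(0,\infty)$. Thus $\eps\phi_-\leq f$ there, and $\phi_-$ is bounded.
\end{proof}

\subsection{Absolute convergence and the extended Kato class}

Let $G_\alpha^{V_+}$ denote the minimal resolvent for the potential $V_+$. The extended Kato condition of \cite{SV}, as used in \cite{MS}, is
\begin{equation}\label{eq:kato}
\kappa=\|G_\alpha^{V_+}\hat V_-\|_\infty<1\quad\text{for some }\alpha>0.
\end{equation}
As a smooth substitute for $V_+$ we use $V^\sharp=\frac12\big(V+\sqrt{V^2+\rho^2}\big)$.

\begin{theorem}\label{thm:absolute}
Suppose that $A_t\hat V_-$ is finite everywhere for all $t>0$. Then so are $T_t1$ and $A_t|\hat V|$, and the following assertions are equivalent.
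\begin{enumerate}[(i)]
\item $\cL_V$ is conservative in the generalized sense.
\item $T_t1+\int_0^tT_s\hat V\,ds=1$ for all $t>0$.
\item $\cL_{V^\sharp}$ is conservative in the generalized sense.
\end{enumerate}
If $A_t\hat V_-$ is bounded for every $t$, then $(T_t)$ is bounded on $L^\infty$ and these assertions are equivalent to the uniqueness property of $\cL_V$. This is the case whenever \eqref{eq:kato} holds.
\end{theorem}

\begin{proof}
From $h^\Omega\geq0$ and monotone convergence we get
\begin{equation}\label{eq:balance}
T_t1+A_t\hat V_+\leq1+A_t\hat V_-.
\end{equation}
This gives the finiteness assertions, and also $A_t1<\infty$. Along every exhaustion we have $A_t^{\Omega_n}\hat V\to A_t\hat V$. Hence (i) and (ii) are equivalent by Theorem~\ref{thm:main}.

(i) $\Rightarrow$ (iii): Nonnegative subsolutions for $V^\sharp$ are subsolutions for $V$, so Theorem~\ref{thm:main}(v) applies.

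(iii) $\Rightarrow$ (i): Since $V^\sharp\geq0$, along any exhaustion the functions $h^{\Omega_n,V^\sharp}$ take values in $[0,1]$ and tend to zero. Duhamel's formula reads
\[
h_t^{\Omega_n}=h_t^{\Omega_n,V^\sharp}+\int_0^tT_{t-s}^{\Omega_n}\big(\rho^{-1}(V^\sharp-V)h_s^{\Omega_n,V^\sharp}\big)\,ds.
\]
As $0\leq\rho^{-1}(V^\sharp-V)\leq\hat V_-+1/2$, dominated convergence gives $h_t^{\Omega_n}\to0$.

If $A_t\hat V_-$ is bounded, then \eqref{eq:balance} bounds $A_t|\hat V|$, and also $T_s1$ for $s\leq t$. So Theorem~\ref{thm:single}(b) applies.

Finally, assume \eqref{eq:kato}. We use the geometric series argument known as Khasminskii's lemma. Expand $T_t^\Omega$ in its Dyson series around $T_t^{\Omega,V_+}$; all terms preserve positivity. With $Bf=G_\alpha^{\Omega,V_+}(\hat V_-f)$, taking Laplace transforms gives
\[
G_\alpha^\Omega\hat V_-=\sum_{j\geq1}B^j1\leq\frac{\kappa}{1-\kappa}.
\]
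Therefore $A_t\hat V_-\leq e^{\alpha t}\kappa/(1-\kappa)$.
\end{proof}

\begin{remark}
By \cite[Theorem~3.5(b)]{MS}, assertion (iii) says that the minimal diffusion generated by $(\rho+V^\sharp)^{-1}\Delta$ is conservative. Thus the geometric tests for stochastic completeness apply. Without absolute convergence, (iii) does not imply (i), see Example~\ref{ex:negative}.
\end{remark}

\subsection{Uniqueness without conservation}\label{sub:counter}

We now prove Theorem~\ref{thm:counter}. The potential consists of small, nearly critical wells, which amplify stationary solutions so much that they become unbounded. The density slows down this amplification, so that $T_t1$ stays bounded.

Let $\theta_t=e^{t\Delta}1$ and $\Gamma=\int_0^\infty e^{-t}e^{t\Delta}dt$, where $e^{t\Delta}$ is the minimal heat semigroup of $(M,g,\mu)$. We write $\Gamma(x,y)$ for the symmetric kernel of $\Gamma$ with respect to $\mu$, and put $\psi=\Gamma1$. Then $0<\psi\leq1$, and stochastic incompleteness means $\psi\not\equiv1$. The function $\theta$ is smooth on $[0,\infty)\times M$ and nonincreasing in $t$. Hence $\theta_1\leq\int_0^1\theta_t\,dt\leq e\psi$.

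\begin{lemma}\label{lem:potential}
Let $F\geq0$ be smooth with $\Gamma F$ bounded. Let $z\leq\Gamma F$ be continuous, and suppose that on $\{z>0\}$ it is $C^2$ with $(1-\Delta)z\leq0$. Then $z\leq0$.
\end{lemma}

\begin{proof}
Let $\Gamma^\Omega$ be the Dirichlet resolvent on $\Omega\in\cO$. The maximum principle gives $z\leq\Gamma F-\Gamma^\Omega F$ in $\Omega$. The right side tends to zero along an exhaustion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{The centers of the wells.} The solutions of $\Delta\varphi=\varphi$ with $|\varphi|\leq1$ form an equicontinuous family. So each $y\in M$ has an open neighborhood $O_y$ on which
\begin{equation}\label{eq:osc}
\tfrac12\psi(y)\leq\psi\leq2\psi(y),\qquad|\varphi-\varphi(y)|\leq\psi(y)\|\varphi\|_\infty
\end{equation}
for all bounded solutions $\varphi$. Covering the compact shells of an exhaustion, we find distinct points $x_1,x_2,\dots$ without accumulation point such that the sets $O_{x_k}$ cover $M$. Put $\eps_k=\psi(x_k)\leq1$.

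Choose a locally finite family of disjoint, relatively compact, open neighborhoods $U_k\subseteq O_{x_k}$ of the $x_k$. We take them so small that
\[
\gamma_k(t)=\max_{\overline{U_k}}\big(|\partial_t\theta_t|+\theta_t/\eps_k\big)\qquad\text{satisfies}\qquad\int_0^1\gamma_k\,dt\leq4.
\]
This is possible because at the point $x_k$ the corresponding integral is at most $1+e$.

\emph{The wells.} Let $\eta$ be smooth, concave and nondecreasing, with $\eta(s)=s$ for $s\leq1$ and $\eta(s)=2$ for $s\geq3$. Comparing Dirichlet Green functions with the supersolution $\psi$ shows that $\Gamma(x_k,\cdot)/\psi$ is bounded outside $U_k$. Choose $\delta_k>0$ such that $s_k=\delta_k\Gamma(x_k,\cdot)\leq2^{-k}\eps_k\psi$ there, and let $\Phi_k=\eta(s_k)$.

Since $\dim M\geq2$, the function $s_k$ tends to infinity at $x_k$. So $\Phi_k=2$ near $x_k$, and $\Phi_k$ is smooth. By concavity,
\[
F_k:=(1-\Delta)\Phi_k=\eta(s_k)-s_k\eta'(s_k)-\eta''(s_k)|\nabla s_k|^2\geq0.
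\]
The support $K_k$ of $F_k$ is a nonempty compact subset of $U_k$, and $\Phi_k\geq1$ on $K_k$. Lemma~\ref{lem:potential}, applied to $\pm(\Phi_k-\Gamma F_k)$, shows $\Phi_k=\Gamma F_k$. By construction,
\begin{equation}\label{eq:tails}
\sum_j\Phi_j\leq3\ \text{ on }M,\qquad\sum_{j\neq k}\Phi_j\leq\sum_{j\neq k}\frac{\Phi_j}{\eps_j}\leq\psi\leq\min\{1,2\eps_k\}\ \text{ on }U_k.
\end{equation}
We define
\[
V_k=\frac{F_k}{\Phi_k+2\eps_k},\qquad V=-\sum_kV_k,\qquad\rho=1+\sum_k\eps_kF_k.
\]
The sums are locally finite, and
\begin{equation}\label{eq:well}
0\leq V_k\leq F_k,\qquad F_k-V_k\Phi_k=2\eps_kV_k.
\end{equation}

(a): For $0\leq t\leq1$ let $y_k(t)=4e^{4t}+\int_0^t\gamma_k\,ds$. Then $y_k\leq8e^{4t}$ and $y_k'=16e^{4t}+\gamma_k\geq y_k$. Fix $\Omega\in\cO$, and choose $N$ such that $U_k\cap\Omega=\emptyset$ for $k>N$. The function $Z=\theta+\sum_{k\leq N}y_k\Phi_k$ satisfies, in $\Omega$,
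\[
\rho(\partial_t-\cL_V)Z=\sum_{k\leq N}(y_k'-y_k)\Phi_k+\sum_{k\leq N}\big(y_kF_k+\eps_kF_k\partial_tZ-V_kZ\big).
\]
The first sum is nonnegative. The $k$-th term of the second sum vanishes outside $K_k$. On $K_k$ we have $\partial_tZ\geq y_k'-|\partial_t\theta|$, and \eqref{eq:tails} gives $Z\leq y_k\Phi_k+\theta+16e^{4t}\eps_k$. By \eqref{eq:well}, that term is at least
\[
\eps_kF_k\big(y_k'-|\partial_t\theta|-\theta/\eps_k-16e^{4t}\big)\geq0.
\]
Since $Z\geq0$ and $Z_0\geq1$, Lemma~\ref{lem:comparison} gives $T_t^\Omega1\leq Z_t$. Therefore
\begin{equation}\label{eq:semigroupbound}
T_t1\leq\theta_t+8e^4\sum_k\Phi_k\leq1+24e^4,\qquad0<t\leq1.
\end{equation}

(b): The function $\xi=\sum_k\Phi_k/\eps_k=\Gamma(\sum_kF_k/\eps_k)$ is locally bounded and hence smooth. On $U_k$ we have $1+\xi\leq2+\Phi_k/\eps_k$ by \eqref{eq:tails}. Thus
\begin{equation}\label{eq:xi}
|V|(1+\xi)\leq\sum_kF_k/\eps_k=(1-\Delta)\xi.
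\end{equation}
As $\rho\geq1$, this implies $(\partial_t-\cL_V)(e^t\xi)\geq|\hat V|$. Lemma~\ref{lem:comparison} yields $A_t|\hat V|\leq e^t\xi$.

(c): Let $\alpha\geq1$, $|f|\leq1$ and $(\alpha-\cL_V)f=0$, that is,
\[
(1-\Delta)f=(1-\alpha\rho)f+|V|f.
\]
The bounds on the $\Phi_k$ and \eqref{eq:osc} give $\Gamma\rho=\psi+\sum_k\eps_k\Phi_k\leq6\psi$ and $\Gamma|V|\leq3$. Hence
\[
\varphi=f-\Gamma((1-\alpha\rho)f)-\Gamma(|V|f)
\]
is a bounded solution of $\Delta\varphi=\varphi$. By \eqref{eq:tails},
\[
|f-\Gamma(V_kf)-\varphi|\leq(12\alpha+2)\eps_k\quad\text{on }U_k.
\]
On the other hand, the symmetry of $\Gamma$ and \eqref{eq:well} give
\[
\Big|\int F_k\big(f-\Gamma(V_kf)\big)\,d\mu\Big|=\Big|\int f(F_k-V_k\Phi_k)\,d\mu\Big|\leq2\eps_k\int F_k\,d\mu.
\]
So the mean of $\varphi$ with respect to $F_k\mu$ has modulus at most $(12\alpha+4)\eps_k$. By \eqref{eq:osc}, $|\varphi|\leq C\psi$ on $O_{x_k}$, with $C$ independent of $k$. These sets cover $M$, and Lemma~\ref{lem:potential} shows $\varphi=0$.

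Write $Bu=\Gamma(|V|u)$ and $z=|f|-B|f|$. From $\varphi=0$ we get $z\leq6\alpha\psi$. The function $B|f|$ is $C^2$ because $|Vf|$ is locally Lipschitz. On $\{z>0\}$ we have $f\neq0$, and therefore $(1-\Delta)z=(1-\alpha\rho)|f|\leq0$. Lemma~\ref{lem:potential} gives $|f|\leq B|f|$, and so $|f|\leq B^j1$ for all $j$.

By \eqref{eq:xi}, $B1+B\xi\leq\xi$. Induction gives $\sum_{j\geq1}B^j1\leq\xi<\infty$. Hence $f=0$. The uniqueness property now follows from (a) and Theorem~\ref{thm:single}(a).

(d): Suppose that $\cL_V$ is conservative in the generalized sense. By (a) and the beginning of the proof of Theorem~\ref{thm:single}, $u_t=1-T_t1$ is a bounded function in $\cC_1$ with $u_0=0$. It satisfies $(\partial_t-\cL_V)u=\hat V\leq0$. Theorem~\ref{thm:main}(iv) gives $T_11\geq1$. By \eqref{eq:semigroupbound},
\[
1-\psi\leq T_11\leq\Gamma\Big(e+8e^4\sum_kF_k\Big).
\]
Since $(1-\Delta)(1-\psi)=0$, Lemma~\ref{lem:potential} gives $\psi=1$. This contradicts stochastic incompleteness.
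\end{proof}

\subsection{Examples on intervals}

Let $M$ be an open interval with the Euclidean metric, and let $w>0$ be smooth. We take $d\mu=w^2dx$, $\rho=1$ and $V=-w''/w$. Then $\cL_Vu=(wu)''/w$, so multiplication by $w$ leads to the ordinary heat equation. In particular, $t_*=\infty$ if $w-1\in L^1(M,dx)$. Moreover, $wh^\Omega$ solves the ordinary heat equation in $\Omega$, with initial value $0$ and boundary value $w$.

\begin{example}[The exhaustion matters]\label{ex:exhaustion}
Let $M=\R$. Choose an even $w\geq1$ with $w-1\in L^1$ such that $w(k)=1$ and $w(k+\frac12)\geq e^{k^3}$ for $k=0,1,2,\dots$. Comparison with the solutions $\erfc((r\pm x)/(2\sqrt t))$ gives
\[
w(r)\erfc\Big(\frac r{2\sqrt t}\Big)\leq h_t^{(-r,r)}(0)\leq2w(r)\erfc\Big(\frac r{2\sqrt t}\Big).
\]
The middle term tends to $0$ along $r=k$, so $\cL_V$ is conservative in the generalized sense. Along $r=k+\frac12$ it tends to infinity. Consequently, $A_t\hat V_+(0)$ and $A_t\hat V_-(0)$ are both infinite.
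\end{example}

\begin{example}[The negative part matters]\label{ex:negative}
Let $M=(0,\infty)$. Choose $w\geq1$ with $w-1\in L^1$, equal to $1$ on $[1,\infty)$ and on each interval $[4^{-k},2\cdot4^{-k}]$, $k\geq1$. Using tall narrow peaks, we arrange $\int_{2\cdot4^{-k}}^{4^{1-k}}w^2dx\geq4^k$. Then
\[
\int_0^1w(x)^{-2}\int_x^1w(y)^2\,dy\,dx=\infty,
\]
and the corresponding integral at infinity diverges too. By Feller's test, $(M,g,\mu)$ is stochastically complete. By \cite[Theorem~3.5(a)]{MS}, $\cL_W$ is then conservative in the generalized sense for every smooth $W\geq0$. But $\cL_V$ is not, although $t_*=\infty$: the function $w(x)^{-1}\erfc(x/(2\sqrt t))$ is a nontrivial bounded solution with initial value zero.
\end{example}

\begin{example}[Fixed sets require $t_*>0$]\label{ex:tacklind}
Let $M=\R$ and $w(x)=\exp(x^2\log(2+x^2))$, so that $t_*=0$. If $0\in\Omega$ and $r$ is the distance from $0$ to $\partial\Omega$, then $h_t^\Omega(0)\geq w(r)\erfc(r/(2\sqrt t))$. The right side has a positive infimum over $r>0$. Hence $H_t(0)<1$ for all $t>0$.

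Nevertheless, assertion (iv) of Theorem~\ref{thm:main} holds. This is the subsolution form of T\"acklind's theorem \cite{Tac}, and we recall the argument. Let $U\leq w$ satisfy $\partial_tU\leq U''$ and $U_0\leq0$. Suppose that $U_s\leq\eps$ on $[-R,R]$, where $\eps\geq0$. Put $\sigma(R)=1/(32\log(2+R^2))$ and $\lambda=R/(4\sigma(R))$. Comparison with
\[
\eps+w(R)e^{\lambda^2(t-s)}\frac{\cosh\lambda x}{\cosh\lambda R}
\]
gives $U\leq\eps+2/w(R)$ on $[s,s+\sigma(R)]\times[-R/2,R/2]$, as far as $U$ is defined. We apply this successively with $R=2^n,2^{n-1},\dots,2^m$. Since $\sum_k\sigma(2^k)=\infty$, letting $n\to\infty$ gives $U\leq\sum_{k\geq m}2/w(2^k)$ for $|x|\leq2^{m-1}$ and all times. Letting $m\to\infty$ gives $U\leq0$. By Theorem~\ref{thm:moving}, $\overline H_t=1$ for all $t>0$.
\end{example}

\appendix

\section{Local regularity theory}

We use the classical interior estimates for parabolic equations, see \cite[Chapters~III and~IV]{LSU}. Let $D\subseteq M$ be open and $Q=(-\infty,\tau]\times D$. Let $v$ be a bounded continuous distributional solution of $\partial_tv-\rho^{-1}\Delta v=F$ on $Q$. If $F$ is locally bounded, then $v$ belongs to the parabolic H\"older space $C^{1/2}_{\rm loc}(Q)$. If $F\in C_{\rm loc}^{k+1/2}(Q)$ for an integer $k\geq0$, then $v\in C_{\rm loc}^{k+5/2}(Q)$. In both cases, the norm of $v$ on a compact subset of $Q$ is controlled by $\|v\|_\infty$ and the corresponding norm of $F$ on a compact neighborhood in $Q$.

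\begin{lemma}\label{lem:regularity}
Let $b\in C^\infty(M)$ and let $\chi$ be as in Section~\ref{sec:proofs}. Let $v\in C([0,\tau]\times D)$ be bounded with $v_0=0$. Suppose that $(\partial_t-\cL_W)v=0$ in the sense of distributions, where
\[
W=V+b\chi(v_\tau)\qquad\text{or}\qquad W=V+b\chi(v).
\]
Then $v\in C^\infty([0,\tau]\times D)$. If $(D_n)$ is an exhaustion, every uniformly bounded sequence of solutions of one of these equations on $D_n$ has a subsequence converging in $C^\infty([0,\tau]\times M)$ to a solution of the same equation.
\end{lemma}

\begin{proof}
Extended by zero to negative times, $v$ is a distributional solution on $Q$ with $F=-\hat Wv$. This function is locally bounded, so $v\in C_{\rm loc}^{1/2}(Q)$. Whenever $v\in C_{\rm loc}^{k+1/2}(Q)$, the same holds for $W$ and $F$, and therefore $v\in C_{\rm loc}^{k+5/2}(Q)$. By induction $v$ is smooth. For a uniformly bounded sequence, the estimates bound all derivatives uniformly on each compact set. The Arzel\`a--Ascoli theorem and a diagonal argument finish the proof.
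\end{proof}

\end{document}
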